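# Maximum Spectral Response of a Thin Al/Si Photodiode as IR Sensor

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

*The largest quantum efficiency of a silicon photodiode of given thickness $d$ is determined exactly in ray optics, over all passive surfaces. It is attained by lossless reciprocal scattering laws that do not depend on the absorption coefficient. Under hemispherical illumination they give every ray a path of at least $cd$, where $c=4n^2-\tfrac12+O(n^{-2})$ and $n$ is the refractive index. A flat front with specular rear mirrors comes within 1.3 % of this length. Upper and lower bounds are also proved for an absorbing Al contact that covers the rear. For 10 µm of silicon the maximum efficiency exceeds 96 % from 800 to 1000 nm. At 980 nm it is 99.3 %, against 84.6 % for ideal Lambertian surfaces, and the current sensitivity of a 1 mm² diode is 7.8 nA/(µW/cm²). All values are theoretical.*

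## 1. Introduction

Silicon photodiodes are inexpensive infrared (IR) sensors, but silicon absorbs weakly between 800 and 1000 nm. Irzaman et al. measured an Al/p-Si diode in this band and found a peak quantum efficiency of 6.16 % at 981 nm [1]. Thick devices now do much better. Black silicon diodes exceed 96 % up to 950 nm [2], and a graphene/Si Schottky diode reaches 98 % at 850 nm [3]. A fast diode needs a thin absorber, which must trap the light. A 2 µm layer with etched holes gives about 50 % at 850 nm [4].

For a layer with absorption coefficient $\alpha$, the standard theoretical benchmark is Lambertian trapping, with efficiency close to $4n^2\alpha d/(1+4n^2\alpha d)$ [5,6]. Particular textures can exceed it [7]. Miñano proved the upper bound $1-\exp(-4n^2\alpha d)$ for hemispherical illumination [8]. Rau, Paetzold and Kirchartz discussed this bound together with deterministic trapping [9], and Collin and Giteau extended it to a multi-resonant wave model [10]. The benchmark and the bound differ by up to about 20 percentage points. To my knowledge, the true maximum between them has not been determined.

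This paper closes that gap in ray optics. It proves a strictly smaller upper bound and constructs scattering laws that attain it.

## 2. Basic Theory

The diode is shown in Figure 1. Every pair generated in the silicon is assumed to be collected, so the quantum efficiency $\eta$ is the fraction of incident photons absorbed there. Interference and polarization are disregarded.

```
            IR light
          ↓    ↓    ↓
   ───────────────────────────   front surface
        Si, thickness d
   ══════■═══════════■════════   rear reflector, Al contacts (■)
```

**Figure 1.** Model of the photodiode. In Theorem 3 the Al covers the whole rear.

A direction in the silicon is described by its azimuth $\varphi$ and by $v=\cos^2\theta$, where $\theta$ is the angle to the normal. The normalized étendue of each hemisphere is $dv\,d\varphi/2\pi$, with total 1. One *pass* across the layer has length $L=v^{-1/2}$ in units of $d$. The source fills a cone of half-angle $\theta_0$ in air with uniform radiance. Its étendue and the optical thickness of the layer are

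$$a=\frac{\sin^2\theta_0}{n^2},\qquad \kappa=\alpha d. \tag{1}$$

For silicon in this band, $a<0.08$.

Each surface has a *law*, which gives the probability distribution of the departing ray for each arriving ray and may include loss. The law is *passive* if it cannot increase radiance: it sends the étendue measure on arriving rays to at most the étendue measure on departing rays. A deterministic law is *reciprocal* if $\mathbf u\to\mathbf u'$ implies $-\mathbf u'\to-\mathbf u$. For a periodic surface, the position in the unit cell is included in the description of a ray.

Follow the source rays with bulk absorption switched off. This gives a measure $\mu$ of mass $a$ on sequences of passes. With $S=\sum_jL_j$,

$$\eta=\frac1a\int\left(1-e^{-\kappa S}\right)d\mu. \tag{2}$$

The *occupation* of a measure on sequences is the sum over $j$ of the distributions of its $j$-th entries.

Two published theorems are used.

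**Mixing theorem** (Wang and Wang [11]). *Let a probability distribution have a non-increasing density on $[p,q]$ and mean $m$. If $N\ge2$ and $(N-1)p+q\le Nm$, there are $N$ random variables, each with this distribution, whose sum is the constant $Nm$.*

**Mirror theorem** (Plakhov [12]). *Let $K\subset\mathbb R^3$ be a bounded convex body. Consider a measure on triples $(\mathbf u,\mathbf u',\mathbf n)$ of incoming direction, outgoing direction and normal at entry. Suppose that its $(\mathbf u,\mathbf n)$ and $(\mathbf u',\mathbf n)$ marginals are the incoming and outgoing étendue measures of $\partial K$, and that it is invariant under $(\mathbf u,\mathbf u')\to(-\mathbf u',-\mathbf u)$. Then it is the weak limit of the specular scattering measures of piecewise smooth bodies $K_m\subset K$ with $\mathrm{vol}(K\setminus K_m)\to0$.*

The first lemma is the usual étendue constraint.

**Lemma 1.** *For passive laws, the downward passes have occupation at most $dv$, and so do the upward passes.*

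*Proof.* Let $D_m$ and $U_m$ be the summed ray distributions of the first $m$ downward and upward passes, with $U_0=0$. The front produces $D_{m+1}$ from the source and $U_m$. The rear produces $U_m$ from $D_m$. Free flight preserves étendue, so passivity and induction bound both by the étendue measure. Let $m\to\infty$. ∎

The second lemma is a converse. It uses the azimuth to store the itinerary of a ray.

**Lemma 2.** *Let $\mu$ be a measure of mass $a$ on sequences $(v_1,\dots,v_N)$ of variable even length, with occupation $2\,dv$ on $(0,1)$. Then lossless, deterministic, reciprocal, laterally uniform laws produce the same distribution of $S$.*

*Proof.* Average $\mu$ with its reversal. This preserves the distribution of $S$, and the odd positions now have occupation $dv$. Attach to each sequence an independent uniform label, unchanged by reversal. Write $\omega$ for a labelled sequence and $\bar\omega$ for its reversal.

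Given $v_j=v$, the pair $(\omega,j)$ with $j$ odd has a conditional distribution without atoms. Encode the pair as a real number by a Borel injection, apply the conditional distribution function, and call the result $\varphi/2\pi$. Then $\varphi$ is uniform and independent of $v$, and $(v,\varphi)$ determines the pair almost everywhere. We obtain a measure-preserving bijection $\Phi(\omega,j)$ onto the downward directions, up to null sets.

For even $j$ set $\Phi(\omega,j)=-\Phi(\bar\omega,N+1-j)$, which is such a bijection onto the upward directions. Choose also a measure-preserving bijection $\Psi$ from the labelled sequences to the source cone. It exists because both spaces are atomless and have mass $a$. Define the laws by

$$\Psi(\omega)\to\Phi(\omega,1)\to\dots\to\Phi(\omega,N)\to-\Psi(\bar\omega). \tag{3}$$

Exterior rays outside the cone are reflected specularly. Every interior direction occurs exactly once in Eq. (3), so the laws are well defined and preserve étendue. Reversing the chain of $\omega$ gives the chain of $\bar\omega$, which is reciprocity. ∎

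The third lemma packs passes into paths of equal length.

**Lemma 3.** *Let $C\ge20$ and $\rho(x)=2/x^3$. There is a measure on sequences of even length, each with sum exactly $C$, whose occupation is $\rho(x)\,dx$ on $[1,C-1]$.*

*Proof.* Pair each $x>C/2$ with $C-x$. This leaves the non-negative decreasing density $r(x)=\rho(x)-\rho(C-x)$ on $[1,C/2]$. Its mass and first moment are

$$M=1-\frac8{C^2}+\frac1{(C-1)^2},\qquad \Lambda=2-\frac4C-\frac{C-2}{(C-1)^2}.$$

Hence $\Lambda<2M$, and

$$\frac52M-\Lambda=\frac12+\frac4C-\frac{20}{C^2}+\frac{C+\frac12}{(C-1)^2}\le\frac12+\frac5C\le\frac34. \tag{4}$$

We split $r$ into two parts to which the mixing theorem applies.

For $3\le Y\le8$ let $b(x)=\max\{\rho(x)-\rho(Y),0\}$, supported on $[1,Y]$. With $y=1/Y$, its mass is $M_b=(1-y)^2(1+2y)$ and its first moment is $\Lambda_b=(1-y)^2(2+y)$. Its mean $(2Y+1)/(Y+2)$ runs from $7/5$ to $17/10$. The interval $[10C/17,\,5C/7]$ is longer than 2, so it contains an even integer $N_1$. Fix $Y$ so that the mean is $C/N_1$. Since $N_1\ge10\ge Y+2$,

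$$C-N_1=N_1\frac{Y-1}{Y+2}\ge Y-1.$$

By the mixing theorem, any positive multiple of $b$ can be packed into $N_1$-tuples of sum $C$.

Next,

$$\frac52M_b-\Lambda_b=(1-y)^2\left(\frac12+4y\right)>\frac34. \tag{5}$$

Indeed, this function is log-concave on $[1/8,1/3]$, with end values $49/64$ and $22/27$. The density

$$r(x)-b(x)=\min\{\rho(x),\rho(Y)\}-\rho(C-x)$$

is non-negative and non-increasing on $[1,C/2]$. By Eqs. (4) and (5), its mean exceeds $5/2$, whereas the mean of $r$ is below 2.

Let $N_2$ be the largest even integer not exceeding $C/2$. Then $2\le C/N_2\le5/2$. By continuity, $r-tb$ has mean $C/N_2$ for some $t\in(0,1)$. This density is non-negative and non-increasing, and $N_2-1+C/2\le C$. The mixing theorem packs it into $N_2$-tuples of sum $C$. The remainder $tb$ is packed into $N_1$-tuples. ∎

## 3. THEORETICAL RESULT

For $0<a\le0.19$, let $\tau\in(0,1/19]$ solve

$$a=\frac{2\tau(2-\tau+\tau^2)}{(1+\tau)(1+\tau^2)}. \tag{6}$$

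The right side increases from 0 to $0.194\ldots$ on this interval, so the solution exists and is unique. Put

$$s=\frac{\tau^2}{1+\tau^2},\qquad H(v)=\frac1{\sqrt v}+\frac1{\sqrt{1-v}},\qquad c=c(a)=H(s)=\left(1+\frac1\tau\right)\sqrt{1+\tau^2}. \tag{7}$$

Since $ac=(4-2\tau+2\tau^2)/\sqrt{1+\tau^2}$ and $\tau=a/4+O(a^2)$, we have $c=4/a-\tfrac12+O(a)$.

**Theorem 1.** *For $0<a\le0.19$ and every $\kappa>0$, the maximum quantum efficiency over all passive laws is*

$$\boxed{\;\eta^*=1-\left(1-\frac{2s}{a}\right)e^{-\kappa c}-\frac2a\int_0^s e^{-\kappa H(v)}\,dv\;} \tag{8}$$

*One pair of lossless reciprocal laws attains it for all $\kappa$ at once. Under these laws almost every source ray has $S\ge c$, and no passive laws can guarantee a greater length.*

The proof pairs the extreme passes and mixes the rest. This pattern is due to Wang and Wang [11], who treated sums with a fixed number of terms. Here the number of passes varies from ray to ray.

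*Proof. Construction.* Take the two-pass sequences $(v,1-v)$, $0<v<s$, with measure $2\,dv$. Their mass is $2s$ and their lengths are $H(v)>c$.

For the remaining range $s<v<1-s$, put $x=L\sqrt{1-s}$ and $C=1+1/\tau\ge20$. The measure $2\,dv$ becomes a multiple of $\rho(x)\,dx$ on $[1,C-1]$. Lemma 3 packs it into even sequences of length $S=C/\sqrt{1-s}=c$. Their mass is their total length divided by $c$:

$$\frac2c\int_s^{1-s}\frac{dv}{\sqrt v}=\frac{4\tau(1-\tau)}{(1+\tau)(1+\tau^2)}=a-2s.$$

Together the two families form a measure $\mu^*$ of mass $a$ and occupation $2\,dv$. Lemma 2 realizes it, and Eq. (2) gives Eq. (8).

*Upper bound.* We may assume that the rear is lossless. If it loses a mass $\delta>0$ of the étendue measure, its output falls short of that measure by a positive measure of mass $\delta$. Re-emit the lost rays according to this shortfall, normalized to a probability. The new law is passive and only prolongs paths. Every ray that enters now makes at least two passes.

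We claim that for every $z>0$,

$$\int\min(S,z)\,d\mu\le\int\min(S,z)\,d\mu^*. \tag{9}$$

For $z\le c$ the right side is $az$, and the claim is immediate. For $z>c$, write $z=H(w)$ with $0<w<s$. Set $p=(1-w)^{-1/2}$ and $q=w^{-1/2}$, so that $p+q=z$. Let $g(L)=\min\{q,\max\{p,L\}\}$. Then

$$\min(S,z)\le\sum_j g(L_j). \tag{10}$$

To see this, suppose first that some pass has $L_j\ge q$. It contributes $q$, and a second pass contributes at least $p$. Otherwise $g(L_j)\ge L_j$ for every $j$. By Lemma 1, the left side of Eq. (9) is therefore at most $2\int_0^1g(v^{-1/2})\,dv$.

The measure $\mu^*$ attains this value. For a pair with $v<w$, both sides of Eq. (10) equal $z$. Every other sequence has all its passes in $[p,q]$ and has $S\le z$, so both sides equal $S$. Its occupation is exactly $2\,dv$. This proves Eq. (9).

The identity

$$1-e^{-\kappa S}=\kappa^2\int_0^\infty e^{-\kappa z}\min(S,z)\,dz$$

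now gives $\eta\le\eta^*$. For $z>c$ the right side of Eq. (9) is less than $az$, so $S\ge z$ cannot hold almost everywhere. ∎

Under $\mu^*$ the path length has mean $4/a$ and is not constant. Jensen's inequality gives $\eta^*<1-e^{-4\kappa/a}$, so Miñano's bound is not attained by the layer.

**Corollary.** *If periodic Al contacts replace an area fraction $f$ of the optimal rear, then $\eta^*-f/a\le\eta\le\eta^*$, whatever their reflectance.*

*Proof.* Under the optimal laws, the rays arriving on that area have étendue $f$. The source rays that ever reach it thus have mass at most $f$. All other paths are unchanged. ∎

Theorem 1 specifies the surfaces through their laws. Nearly the same efficiency is possible with a flat front and ordinary specular reflection.

**Theorem 2.** *Let $n\ge3.4$ and $a=1/n^2$, and let the front be flat with an ideal antireflection coating. For every $\kappa,\varepsilon>0$ there is a periodic arrangement of perfect specular mirrors, embedded in a rear layer of depth less than $\varepsilon d$, for which*

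$$\eta\ge1-e^{-\kappa c_1}-\varepsilon,\qquad c_1=2+\frac{2}{\sqrt{1-a}}\;c\!\left(\frac{2a}{1-a}\right)=4n^2-1+O(n^{-2}). \tag{11}$$

*Proof.* The front transmits rays with $v>1-a$ and totally reflects the others. Take $\mu^*$ for the parameter $2a/(1-a)\le0.19$. Multiply each entry $v$ by $1-a$, and multiply the measure by $(1-a)/2$. The result has mass $a$ and occupation $dv$ on $(0,1-a)$. Each entry will represent a round trip: an upward pass, a total reflection and a downward pass, all with the same $(v,\varphi)$.

Split this measure into two equal copies and reverse the second. Encode the positions of the first copy in the azimuths $[0,\pi)$, as in Lemma 2. Give the corresponding positions of the second copy the opposite azimuths. Assign the sequences to the downward directions with $v>1-a$ by a measure-preserving bijection $\Psi$.

Eq. (3), with $\Phi$ now denoting round trips, defines a reciprocal étendue-preserving rear law $T$. Almost every ray makes an entrance pass, its assigned round trips and an exit pass. Thus $S\ge c_1$, and the number of passes is bounded.

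Apply the mirror theorem to a cube $K$, with $T$ on the top face and specular reflection on the others. By conservation of phase volume, the mean distance travelled inside the cube is at most $4\,\mathrm{vol}(K\setminus K_m)/\mathrm{area}(\partial K)$, which tends to zero. Hence all but a vanishing fraction of the rays entering the top leave through it without meeting another face. Close the other faces with mirrors, shrink the cube to depth below $\varepsilon d$, and tile the rear with copies. The resulting reflection preserves étendue.

By Lusin's theorem, $T$ agrees with a continuous map outside a set of arbitrarily small étendue. Weak convergence therefore implies that the outgoing direction converges in measure to $T$ of the incoming direction. By Lemma 1, the rays arriving at each reflection have distribution at most the étendue measure, so they meet these exceptional sets with arbitrarily small mass.

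Induction now shows that each successive direction converges in measure to its value under $T$. The values $v=0$ and $v=1-a$ are almost surely avoided, and only boundedly many reflections are involved. The path lengths thus converge in measure, and Eq. (11) follows for large $m$. ∎

When Al covers the whole rear, light is lost at every reflection and the order of the passes matters. We model this rear as a passive law multiplied by a constant reflectance $R<1$. Let $N=\lfloor1/a\rfloor$, and define

$$G(x)=\int_0^1e^{-x/\sqrt y}\,dy=2E_3(x),\qquad \sigma_k=\frac2a\left(\sqrt{\min\{(k+1)a,1\}}+\sqrt{\min\{ka,1\}}\right),$$

$$\ell_k=\sum_{j=2}^{\min\{2k+1,\,2N\}}\big[a\min\{j,\,2N+1-j\}\big]^{-1/2},$$

where $E_3$ is the exponential integral.

**Theorem 3.** *With such a rear, all passive laws satisfy*

$$\eta\le(1-R)\sum_{k\ge0}R^k\left(1-e^{-\kappa\sigma_k}\right). \tag{12}$$

*If a nonreciprocal front is allowed, this bound is attained to first order as $\kappa\to0$. Explicit reciprocal laws achieve*

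$$\eta\ge1-G\!\left(\kappa/\sqrt a\right)(1-R)\sum_{k\ge0}R^ke^{-\kappa\ell_k}. \tag{13}$$

*Proof.* Generate the paths without the factor $R$, and let $S_k$ be the length of the first $2k+1$ passes, or of the whole path if it is shorter. Independently, allow each photon exactly $k$ rear reflections with probability $(1-R)R^k$. Then

$$\eta=(1-R)\sum_{k\ge0}R^k\,\frac1a\int\left(1-e^{-\kappa S_k}\right)d\mu. \tag{14}$$

The downward passes counted in $S_k$ have mass at most $(k+1)a$, and the upward ones have mass at most $ka$. By Lemma 1, their total length is greatest when they fill the smallest values of $v$. So the mean of $S_k$ is at most $\sigma_k$, and Jensen's inequality gives Eq. (12).

For sharpness, take a flat rear. Let the front inject the source into $0<v<a$, replace $v$ by $v+a$ at each return, and release the ray when $v+a>1$. The mean of $S_k$ is then exactly $\sigma_k$. By monotone convergence, $\eta/\kappa\to(1-R)\sum_kR^k\sigma_k$, which is also the limit for the bound.

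For Eq. (13), use the zones $Z_j=\{(j-1)a<v<ja\}$, $1\le j\le N$. The front couples the source cone reciprocally to $Z_1$. For $j<N$, the map $v\to2ja-v$ at fixed azimuth exchanges $Z_j$ and $Z_{j+1}$. Let the rear perform this exchange for odd $j$ and the front for even $j$. All other rays are reflected specularly.

These maps are étendue-preserving involutions, so the laws are reciprocal. Each ray visits $Z_1,\dots,Z_N,Z_N,\dots,Z_1$. Its first pass is uniform on $Z_1$, and a pass in $Z_j$ has length at least $(ja)^{-1/2}$. Hence $S_k\ge L_1+\ell_k$, and Eq. (14) gives Eq. (13). ∎

For comparison, two Lambertian surfaces give [6]

$$\eta_L=\frac{(1-t)(1+Rt)}{1-(1-a)Rt^2},\qquad t=G(\kappa). \tag{15}$$

Table 1 evaluates the formulas for hemispherical illumination and $d=10$ µm. It uses the rounded constants $n^2=13$, $\alpha=96\ \mathrm{cm^{-1}}$ at 980 nm and $\alpha=64\ \mathrm{cm^{-1}}$ at 1000 nm [13], with $R=0.8$ as a representative value for Al on Si. Here $\tau=0.01981$, $c\approx51.49$ and $c_1\approx50.85$.

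**Table 1.** Calculated quantum efficiency of a 10 µm diode.

| Rear | Case | 980 nm | 1000 nm |
|---|---|---|---|
| Lossless | Lambertian, Eq. (15) | 84.6 % | 77.9 % |
| Lossless | Flat front and mirrors, Eq. (11) with $\varepsilon\to0$ | 99.24 % | 96.1 % |
| Lossless | **Exact maximum, Eq. (8)** | **99.29 %** | **96.3 %** |
| Lossless | Earlier upper bound [8,10] | 99.32 % | 96.4 % |
| Full Al | Lambertian, Eq. (15) | 56.1 % | 46.1 % |
| Full Al | Reciprocal design, Eq. (13) | ≥ 74 % | ≥ 62 % |
| Full Al | Upper bound, Eq. (12) | ≤ 84 % | ≤ 74 % |

Since $\alpha$ increases toward shorter wavelengths, the maximum exceeds 96 % throughout 800–1000 nm. An efficiency of 99 % at 980 nm needs 9.3 µm of silicon with the optimal surfaces, and about 71 µm with Lambertian ones.

The operating point of [1] was 25 µW/cm² on 1 mm². At that power and 980 nm, Eq. (8) corresponds to a current of 196 nA and a current sensitivity of 7.8 nA/(µW/cm²). The peak values measured in [1] were 12.2 nA and 0.488 nA/(µW/cm²).

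## 4. Conclusion

Eq. (8) is the exact ray-optics maximum of the spectral response of a silicon photodiode, for every thickness and illumination cone. It lowers the previous upper bound slightly and shows that almost the whole gap above Lambertian trapping can be recovered. Small Al contacts cost at most $f/a$ in efficiency, and a flat front with specular rear mirrors is nearly optimal.

These results assume ideal surfaces and complete carrier collection. No device was made, and no measured record is claimed. The mirrors of Theorem 2 are shown to exist but are not a fabrication design, and wave effects lie outside the model. For a full-area absorbing Al contact, Theorem 3 brackets the reciprocal optimum but does not determine it.

## REFERENCES

[1] Irzaman, A. Fuad, D. Rusdiana, H. Saragih, T. Saragi and M. Barmawi, *Spectral Response of Al/Si Photodiode as IR Sensor*, arXiv preprint (July 2001).

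[2] M. A. Juntunen et al., Nature Photonics **10**, 777 (2016).

[3] S. Riazimehr et al., ACS Photonics **6**, 107 (2019).

[4] Y. Gao et al., Nature Photonics **11**, 301 (2017).

[5] E. Yablonovitch, *Statistical ray optics*, J. Opt. Soc. Am. **72**, 899 (1982).

[6] M. A. Green, Prog. Photovolt. **10**, 235 (2002).

[7] P. Campbell and M. A. Green, J. Appl. Phys. **62**, 243 (1987).

[8] J. C. Miñano, *Optical confinement in photovoltaics*, in *Physical Limitations to Photovoltaic Energy Conversion* (Adam Hilger, 1990), pp. 50–83.

[9] U. Rau, U. W. Paetzold and T. Kirchartz, Phys. Rev. B **90**, 035211 (2014).

[10] S. Collin and M. Giteau, *Upper bounds on broadband absorption*, arXiv:2407.19559.

[11] B. Wang and R. Wang, *The complete mixability and convex minimization problems with monotone marginal densities*, J. Multivariate Anal. **102**, 1344 (2011).

[12] A. Plakhov, *Scattering in billiards and problems of Newtonian aerodynamics*, Russian Math. Surveys **64**, 873 (2009); *Exterior Billiards* (Springer, 2012), Chapter 4.

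[13] M. A. Green, Sol. Energy Mater. Sol. Cells **92**, 1305 (2008).
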